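\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\gar}{G{\aa}rding}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\Net}{\mathcal N}
\newcommand{\e}{\mathbf e}
\newcommand{\w}{\mathbf w}
\newcommand{\x}{\mathbf x}
\newcommand{\bb}{\mathbf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Obstructions to the \gar{} property]{Obstructions to the \gar{} property\\ for graphs and matroids}
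\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang and Ma asked whether the cospanning-set generating function of every graph is a \gar{} polynomial, which would imply the negative correlation conjecture for random forests. They also asked whether the diagonal specialization of this function is \gar{} for every matroid, which would strengthen Mason's inequalities. We answer both questions in the negative.

The first property fails for a planar graph. Consequently, the graphs that have it are of bounded tree-width, and the matroids over a fixed finite field that have it are of bounded branch-width. For the second question, we prove that the diagonal \gar{} property makes the expected size of a random independent set a concave function of the fugacity. We then give an explicit family of real-representable matroids for which this concavity fails.
\end{abstract}

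\maketitle
\tableofcontents

\section{Introduction}

In this article, we settle two problems on matroids posed by Fang and Ma \cite{FM} in their theory of \emph{\gar{} polynomials}.

Two classes of polynomials account for much of what is known about negative dependence and log-concavity. Real stable polynomials, which descend from the hyperbolic polynomials of \gar{} \cite{Gar}, yield the strong Rayleigh property \cite{BBL}. Lorentzian polynomials yield Mason's ultra log-concavity inequalities for all matroids \cite{ALOV,BH}. Neither class is known to give negative correlation for the forests of a graph: the forest polynomial is not stable, and Lorentzian polynomials are Rayleigh only up to a constant factor.

The class introduced in \cite{FM} offers a way around both difficulties. A multi-affine polynomial is \gar{} if some component of its positivity set is closed under translation by nonnegative vectors. Such a polynomial need not be stable, yet it satisfies the exact Rayleigh inequalities on that component. For a matroid $M$ on $E$, the relevant polynomial is the cospanning-set generating function
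\[
C_M(\w)=\sum_{I\text{ independent}}\ \prod_{e\in E\setminus I}w_e .
\]
The matroid $M$ is called \emph{$C$-\gar{}} if $C_M$ is \gar{}, and \emph{$S$-\gar{}} if its dual is $C$-\gar{}. By \cite{FM}, the $C$-\gar{} matroids include series--parallel networks, uniform matroids, the Fano matroid, and all matroids with at most six elements. This led to the following questions \cite[Sections 14 and 15]{FM}.
\begin{enumerate}
\item[(A)] Is the cycle matroid of every graph $C$-\gar{}?
\item[(B)] Is the univariate polynomial $C_M(t,\dots,t)$ \gar{} for every matroid $M$? That is, do the largest real roots of its successive derivatives exist and form a nonincreasing sequence?
\end{enumerate}
A positive answer to (A) would prove the conjecture of Kahn \cite{Kahn} and Grimmett--Winkler \cite{GW} that the edges of a random forest are negatively correlated. A positive answer to (B), for which strong numerical evidence is reported in \cite{FM}, would strengthen Mason's inequalities.

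\medskip
\noindent\textbf{Main results.}
For a graph $G$, write $C_G$ for $C_{M(G)}$, and let $\Omega_G$ be the component of $\{C_G>0\}$ that contains the open positive orthant. Write
\[
\Delta_{ee'}f=\partial_ef\,\partial_{e'}f-f\,\partial_e\partial_{e'}f
\]
for the Rayleigh difference of $f$. Our first theorem answers (A).

\begin{thm}\label{thm:planar}
There is a connected planar graph $G$, with distinct edges $e$ and $e'$, such that $\Delta_{ee'}C_G<0$ at points of $\Omega_G$ arbitrarily close to the origin. In particular, $M(G)$ is not $C$-\gar{}.
\end{thm}

Because the obstruction is planar, it limits the scope of the \gar{} property in a strong sense.

\begin{cor}\label{cor:width}
The following hold.
\begin{enumerate}
\item The graphs whose cycle matroids are $C$-\gar{} or $S$-\gar{} have bounded tree-width. In particular, all sufficiently large complete graphs and square grids have neither property.
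\item For each finite field $\mathbb F$, the $\mathbb F$-representable matroids that are $C$-\gar{} or $S$-\gar{} have bounded branch-width.
\end{enumerate}
\end{cor}

For (B), we first prove a new inequality for univariate \gar{} polynomials.

\begin{thm}\label{thm:concave}
Let $f(t)=\sum_{k=0}^na_kt^{n-k}$ be a \gar{} polynomial with $a_0=1$ and all $a_k\ge0$. Put $I(\lambda)=\sum_ka_k\lambda^k$. Then $\lambda I'(\lambda)/I(\lambda)$ is concave on $(0,\infty)$.
\end{thm}

When $f(t)=C_M(t,\dots,t)$, the function $\lambda I'/I$ is the expected size of an independent set $J$ chosen with probability proportional to $\lambda^{|J|}$. Its concavity says that the third cumulant of $|J|$ never exceeds the variance. Matroids can violate this inequality.

\begin{thm}\label{thm:mason}
Let $E$ be a disjoint union of $15m$ triples. For $J\subset E$, let $n_i(J)$ be the number of triples meeting $J$ in exactly $i$ elements. The sets $J$ with
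\begin{equation}\label{eq:Mm}
n_3(J)\le 2m,\qquad n_2(J)+2n_3(J)\le 10m
\end{equation}
are the independent sets of a real-representable matroid $M_m$. For all sufficiently large $m$, the polynomial $C_{M_m}(t,\dots,t)$ is not \gar{}.
\end{thm}

\medskip
\noindent\textbf{Relation to the forest conjecture.}
In its weighted form \cite{Wag}, the conjecture of Kahn and Grimmett--Winkler states that $\Delta_{ee'}C_G\ge0$ on the positive orthant. It is known for series--parallel graphs \cite{SW,Wag}. Recent work proves negative correlation for uniform forests of complete graphs \cite{Gup}, proves it up to a factor $4/3$ for uniform forests of all graphs \cite{LL}, and analyzes the regime of large fugacity \cite{CR}.

We do not decide this conjecture: the points in Theorem~\ref{thm:planar} have some negative coordinates. What we show is that the conjectured inequality does not extend to $\Omega_G$, even near the origin, and that the \gar{} property of $C_G$ can establish it only for graphs of bounded tree-width. The closest earlier negative results that we know are the examples in \cite{FM}, where $M(K_5)$ and the Fano matroid are shown not to be $S$-\gar{}. Neither example answers (A), since neither dual is graphic.

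\medskip
\noindent\textbf{Methods and techniques.}
We read the variables $w_e$ as resistances of either sign. Near the origin, the leading term of $C_G$ is the determinant of the energy form on the cycle space. If this form is positive semidefinite with a $k$-dimensional kernel, then a rescaling of $C_G$ converges to a polynomial $P_\Theta$ on symmetric $k\times k$ matrices. The limit depends on the graph only through a tensor $\Theta$ built from harmonic potentials. We find a tensor in dimension six, coming from the regular pentagon and the pentagram, for which $P_\Theta$ violates the Rayleigh inequality. We then approximate this tensor by planar graphs. Negative resistances are used to impose prescribed potentials at a negligible cost to $\Theta$.

For Theorem~\ref{thm:concave}, we express a univariate \gar{} polynomial through a Poisson process conditioned to stay below a barrier, and we estimate its high powers by means of a convex minorant. Theorem~\ref{thm:mason} follows because the first constraint in \eqref{eq:Mm} stops being active as the fugacity increases through $2$. This produces a convex corner in the limiting expected size. No computer calculation is used.

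\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} collects the facts that we need from \cite{FM}. Section~\ref{sec:limit} derives the scaling limit. Section~\ref{sec:pentagon} studies the pentagon model, and Section~\ref{sec:planar} realizes it in the plane. Sections~\ref{sec:concave} and~\ref{sec:mason} treat the diagonal problem. Two technical lemmas are proved in the appendices.

\section{\gar{} polynomials and generating functions}\label{sec:prelim}

In this section, we fix notation and state the results that we quote. Graphs are finite and may have loops and parallel edges. For $R\subset E$, we write $\w^R=\prod_{e\in R}w_e$. The all-one vector is $\one$.

\begin{defn}[\gar{} polynomials]
A nonzero multi-affine polynomial $f$ in $n$ variables is \emph{\gar{}} if $\{f>0\}$ has a component $\C_f$ with $\C_f+\R^n_{\ge0}\subset\C_f$.

A univariate polynomial $f$ of degree $n$ with positive leading coefficient is \emph{\gar{}} if it has a \emph{monotone root sequence}. This means that $f,f',\dots,f^{(n-1)}$ all have real roots, and that their largest real roots form a nonincreasing sequence.
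\end{defn}

The univariate condition is due to Lin \cite{Lin}. By \cite[Section 9]{FM}, it is the one-variable case of the general \gar{} property.

\begin{thm}[{\cite[Sections 5, 10 and 13]{FM}}]\label{thm:FM}
The following hold.
\begin{enumerate}
\item If $f$ is multi-affine and \gar{}, then $\Delta_{ee'}f\ge0$ on $\C_f$ for all $e\ne e'$.
\item Minors of $C$-\gar{} matroids are $C$-\gar{}, and likewise for $S$-\gar{} matroids.
\item Products of univariate \gar{} polynomials are \gar{}.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:component}
If $C_G$ is \gar{}, then $\C_{C_G}$ meets the open positive orthant, and therefore equals $\Omega_G$. Hence a single point of $\Omega_G$ with a negative Rayleigh difference shows that $M(G)$ is not $C$-\gar{}.
\end{rem}

\part{Planar graphs}

\section{Resonant weights and a scaling limit}\label{sec:limit}

In this section, we reduce Theorem~\ref{thm:planar} to an open condition in finite dimensions. Let $G=(V,E)$ be connected, and fix a root $o\in V$. Each edge $e$ is oriented from $e^-$ to $e^+$.

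\subsection{A determinantal formula}
For $\bb\in\R^E$, let $L(\bb)$ be the weighted Laplacian of $G$ with the row and column of $o$ removed. Let $\kappa(F)$ be the number of trees in a spanning forest $F$, and put
\[
\Phi(\bb,\lambda)=\sum_{F}\bb^F\lambda^{\kappa(F)-1}.
\]
If $\gamma=|E|-|V|+1$ and $b_e=1/w_e$, then
\begin{equation}\label{eq:CPhi}
C_G(\lambda\w)=\lambda^\gamma\,\w^E\,\Phi(\bb,\lambda).
\end{equation}
The next lemma is a rooted form of the fermionic formula of Caracciolo, Jacobsen, Saleur, Sokal and Sportiello \cite{CJSSS}; see also \cite[Section 5]{Wag}. We write $A[W]$ for the principal submatrix of $A$ on the index set $W$.

\begin{lem}\label{lem:det}
If $A=L(\bb)+\lambda\,\mathrm{Id}$ is invertible, then
\[
\Phi(\bb,\lambda)=\det A\sum_{R}(-\lambda)^{|R|}\,\bb^R\det\bigl(A^{-1}[V(R)]\bigr),
\]
where $R$ ranges over the matchings of $G-o$.
\end{lem}

\begin{proof}
Put $W=V(R)\cup\{o\}$. By Jacobi's identity,
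\[
\det A\cdot\det\bigl(A^{-1}[V(R)]\bigr)=\det A[V\setminus W].
\]
By the matrix-tree theorem for rooted forests \cite{Cha}, the right side is a sum over the spanning forests $F_0$ in which each tree has at most one vertex in $W$. The summand is $\bb^{F_0}$, multiplied by $\lambda|V(T)|$ for each tree $T$ disjoint from $W$.

The pairs $(R,F_0)$ correspond to the forests $F=F_0\cup R$ with at most one marked edge in each tree, and none in the tree of $o$. After summing over the markings, each tree $T$ of $F$ not containing $o$ contributes $\lambda|V(T)|-\lambda|E(T)|=\lambda$.
\end{proof}

\subsection{Resonant weights}
Let $Z\subset\R^E$ be the cycle space of $G$. For $\w\in\R^E$, the \emph{energy form} on $Z$ is $T_\w(z)=\sum_ew_ez_e^2$. In a basis of fundamental cycles, the Cauchy--Binet formula gives $\det T_\w=\sum_F\w^{E\setminus F}$, summed over spanning trees. Thus
\begin{equation}\label{eq:leading}
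C_G(\lambda\w)=\lambda^\gamma\bigl(\det T_\w+O(\lambda)\bigr)\qquad(\lambda\to0),
\end{equation}
locally uniformly in $\w$.

\begin{defn}[Resonant weights]
A vector $\w\in(\R\setminus\{0\})^E$ is \emph{resonant of order $k\ge1$} if $T_\w$ is positive semidefinite with a kernel of dimension $k$.
\end{defn}

Let $\w$ be resonant of order $k$, and put $b_e=1/w_e$. A basis of the kernel assigns a \emph{current} $z_e\in\R^k$ to each edge. A flow $z\in Z$ lies in the kernel exactly when $(w_ez_e)_e$ is orthogonal to $Z$, that is, when it is a gradient. Hence there is a unique \emph{potential} $u:V\to\R^k$ with
\begin{equation}\label{eq:potential}
u(o)=0,\qquad u(e^+)-u(e^-)=w_ez_e ,
\end{equation}
and the $k$ coordinates of $u$ form a basis of $\ker L(\bb)$. We define the \emph{torque tensor}
\begin{equation}\label{eq:torque}
\Theta=\sum_{e\in E}b_e\,\omega_e\otimes\omega_e,\qquad \omega_e=u(e^+)\wedge u(e^-)\in\Lambda^2\R^k,
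\end{equation}
and, for $\x\in\R^E$, the symmetric matrix
\[
X(\x)=\sum_{e\in E}x_e\,z_ez_e^{\mathsf T}.
\]
For two potentials and positive weights, sums of the form \eqref{eq:torque} appear in the large-fugacity expansion of \c{C}i\c{c}eksiz and Ravichandran \cite{CR}.

\begin{defn}[Limit polynomial]
Let $\Theta=\sum_eb_e\,\omega_e\otimes\omega_e$ be a finite sum with decomposable $\omega_e\in\Lambda^2\R^k$. For an invertible symmetric $k\times k$ matrix $X$, set
\begin{equation}\label{eq:P}
P_\Theta(X)=\det X\sum_R(-1)^{|R|}\,\bb^R\,\langle\omega_R,\omega_R\rangle_{X^{-1}},\qquad\omega_R=\bigwedge_{e\in R}\omega_e .
\end{equation}
Here $R$ ranges over all sets of indices, and $\langle\cdot,\cdot\rangle_{X^{-1}}$ is the bilinear form induced by $X^{-1}$ on the exterior algebra.
\end{defn}

Thus $\langle\omega_R,\omega_R\rangle_{X^{-1}}$ is the Gram determinant of the $2|R|$ factors of $\omega_R$. Since $\omega_e\wedge\omega_e=0$, we have
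\[
\sum_{|R|=j}\bb^R\,\omega_R\otimes\omega_R=\Theta^j/j!
\]
in the commutative algebra $\Lambda^{\mathrm{even}}\R^k\otimes\Lambda^{\mathrm{even}}\R^k$. Therefore $P_\Theta$ depends only on $\Theta$. By Jacobi's identity, it is a polynomial in $(\Theta,X)$. It satisfies
\begin{equation}\label{eq:scaling}
P_\Theta(tX)=t^kP_{\Theta/t^2}(X).
\end{equation}

For $y\in\R^k$, let $D_y$ denote differentiation in the direction $yy^{\mathsf T}$.

\begin{defn}[Violating quadruple]\label{def:violating}
A quadruple $(\Theta,X,y,y')$ is \emph{violating} if $X$ is positive definite and
\begin{enumerate}
\item $P_{\tau\Theta}(X)>0$ for all $\tau\in[0,1]$;
\item $D_yP_\Theta\,D_{y'}P_\Theta-P_\Theta\,D_yD_{y'}P_\Theta<0$ at $X$.
\end{enumerate}
\end{defn}

This is an open condition. It is unchanged when $y$ and $y'$ are multiplied by nonzero scalars.

\subsection{A criterion}

\begin{prop}\label{prop:criterion}
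Let $\w$ be resonant, with torque tensor $\Theta$. Suppose that $(\Theta,X(\x),z_e,z_{e'})$ is violating for some $\x\ge0$ and some edges $e\ne e'$. Then, for all small $\eps>0$, the point $\eps^2\w+\eps^3\x$ lies in $\Omega_G$, and $\Delta_{ee'}C_G$ is negative there.
\end{prop}

\begin{proof}
\textbf{Step 1.} We derive an asymptotic formula, assuming only that $X=X(\x)$ is invertible. For small $s>0$ and $\tau\in[0,1]$, put
\[
\w_s=\w+s\x,\qquad \bb_s=(1/w_{s,e})_{e\in E},\qquad A=L(\bb_s)+\tau s^2\,\mathrm{Id}.
\]
Then $A=L(\bb)-sL'+O(s^2)$, where $L'$ is the reduced Laplacian with weights $x_eb_e^2$. Let $U$ be the matrix with rows $u(v)$, $v\ne o$. By \eqref{eq:potential}, $U^{\mathsf T}L'U=X$.

Complete the columns of $U$ to a basis by vectors orthogonal to $\ker L(\bb)$. In this basis, the quadratic form of $A$ has the matrix
\[
\begin{pmatrix}-sX+O(s^2)&O(s)\\O(s)&L_1+O(s)\end{pmatrix},
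\]
with $L_1$ invertible. Taking the Schur complement gives
\[
\det A=c_1s^k\bigl(\det X+O(s)\bigr),\qquad sA^{-1}=-UX^{-1}U^{\mathsf T}+O(s),
\]
where $c_1\neq0$ does not depend on $\x$. For a matching $R$ of $G-o$, it follows that
\[
s^{2|R|}\det\bigl(A^{-1}[V(R)]\bigr)=\langle\omega_R,\omega_R\rangle_{X^{-1}}+O(s).
\]
For every other $R\subset E$, we have $\omega_R=0$. Lemma~\ref{lem:det} now yields
\begin{equation}\label{eq:asymp}
\w_s^E\,\Phi(\bb_s,\tau s^2)=s^k\bigl(c\,P_{\tau\Theta}(X)+O(s)\bigr),
\end{equation}
uniformly in $\tau\in[0,1]$, where $c\ne0$ does not depend on $\x$.

Take $\tau=0$ and $\x=\one$. Then the left side of \eqref{eq:asymp} is $\det T_{\w+s\one}>0$, and $P_0(X)=\det X>0$. Hence $c>0$.

\textbf{Step 2.} Let $\x$ be as in the statement. By \eqref{eq:asymp} and condition (1) of Definition~\ref{def:violating}, there is $s_0>0$ such that the left side of \eqref{eq:asymp} is positive for all $s\in(0,s_0]$ and $\tau\in[0,1]$. Taking $\tau=\eps^2/s^2$ and using \eqref{eq:CPhi}, we get
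\[
C_G\bigl(\eps^2(\w+s\x)\bigr)>0\qquad(\eps\le s\le s_0).
\]

The forms $T_\w$ and $T_\x$ are positive semidefinite, and $T_\x$ is positive definite on $\ker T_\w$. So $T_{\w+s_0\x+t\one}$ is positive definite for all $t\ge0$. Fix $t_0>0$ with $\w+s_0\x+t_0\one>0$. By \eqref{eq:leading}, for small $\eps$ we have
\[
C_G\bigl(\eps^2(\w+s_0\x+t\one)\bigr)>0\qquad(0\le t\le t_0).
\]
These two segments join $\eps^2\w+\eps^3\x$ to the open positive orthant within $\{C_G>0\}$. Hence this point lies in $\Omega_G$.

\textbf{Step 3.} We now let $\x$ vary. By \eqref{eq:CPhi}, and by \eqref{eq:asymp} with $s=\eps$ and $\tau=1$,
\[
\eps^{-2\gamma-k}\,C_G(\eps^2\w+\eps^3\x)\longrightarrow c\,P_\Theta(X(\x))
\]
on the open set where $X(\x)$ is invertible. The left sides are polynomials in $\x$ of bounded degree, so their derivatives converge as well. On the right side, $\partial/\partial x_e$ acts as $D_{z_e}$. Condition (2) of Definition~\ref{def:violating} therefore makes the Rayleigh difference negative for small $\eps$.
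\end{proof}

\section{The pentagon model}\label{sec:pentagon}

In this section, we exhibit a violating quadruple in dimension six. We then perturb it to meet the constraints that a resonant network must satisfy.

\subsection{A violating quadruple}
Let $\e_0,\e_1,\e_2,\e_0',\e_1',\e_2'$ be the standard basis of $\R^6=\R^3\oplus\R^3$. For $j=1,\dots,5$, put $b_j=1/5$ and
\begin{align*}
a_j&=\e_0+\sqrt2\Bigl(\cos\tfrac{2\pi j}5\,\e_1+\sin\tfrac{2\pi j}5\,\e_2\Bigr),\\
a'_j&=\e'_0+\sqrt2\Bigl(\cos\tfrac{4\pi j}5\,\e'_1+\sin\tfrac{4\pi j}5\,\e'_2\Bigr).
\end{align*}
Orthogonality of characters modulo $5$ gives the following, where sums run over $j\le5$:
\begin{equation}\label{eq:moments}
\begin{gathered}
\sum b_ja_j=\e_0,\qquad\sum b_ja'_j=\e'_0,\qquad\sum b_j\,a_j{a'_j}^{\mathsf T}=\e_0{\e'_0}^{\mathsf T},\\
\sum b_j\bigl(a_ja_j^{\mathsf T}+a'_j{a'_j}^{\mathsf T}\bigr)=\mathrm{Id}.
\end{gathered}
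\end{equation}
Define
\[
\Theta_0=\sum_{j=1}^5b_j\,(a_j\wedge a_j')^{\otimes2}-(\e_0\wedge\e_0')^{\otimes2}.
\]

\begin{prop}\label{prop:pentagon}
The quadruple $(\Theta_0,\,3\,\mathrm{Id},\,\e_0,\,\e'_0)$ is violating.
\end{prop}

\begin{proof}
Denote the last term of $\Theta_0$ by the index $*$, so that $a_*=\e_0$, $a'_*=\e'_0$ and $b_*=-1$. Let $X^{-1}=\diag(r,1,1,r',1,1)$. By \eqref{eq:P},
\[
P_{\tau\Theta_0}(X)=\det X\,\bigl(1-\tau Q_1+\tau^2Q_2-\tau^3Q_3\bigr),\qquad Q_d=\sum_{|R|=d}\bb^R\,\Gamma_R\Gamma'_R,
\]
where $\Gamma_R$ and $\Gamma'_R$ are the Gram determinants of $(a_j)_{j\in R}$ and $(a'_j)_{j\in R}$ with respect to $X^{-1}$.

For distinct $i,j\le5$, put $c_{ij}=2\cos\frac{2\pi(i-j)}5$ and $c'_{ij}=2\cos\frac{4\pi(i-j)}5$. These are the two roots of $c^2+c-1$. Hence
\[
(2-c_{ij})(2-c'_{ij})=5,\qquad(2+c_{ij})(2+c'_{ij})=1,\qquad\sum_{i<j}c_{ij}=\sum_{i<j}c'_{ij}=-5.
\]
Since $\langle a_i,a_j\rangle_{X^{-1}}=r+c_{ij}$, the determinants $\Gamma_R$ are as follows. The determinants $\Gamma'_R$ are obtained by priming $r$ and $c$.
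\[
\begin{array}{c|c|c|c}
R&\text{number of sets}&\bb^R&\Gamma_R\\\hline
\{j\}&5&1/5&r+2\\
\{*\}&1&-1&r\\
\{i,j\}&10&1/25&(2-c_{ij})(2r+2+c_{ij})\\
\{j,*\}&5&-1/5&2r\\
\{i,j,l\}&10&1/125&r(2-c_{ij})(2-c_{jl})(2-c_{il})\\
\{i,j,*\}&10&-1/25&r(4-c_{ij}^2)
\end{array}
\]
The fifth row is $r$ times the square of twice the area of a triangle with circumradius $\sqrt2$ and squared side lengths $4-2c_{ij}$, $4-2c_{jl}$, $4-2c_{il}$. Summing, we obtain
\begin{align*}
Q_1&=(r+2)(r'+2)-rr'=2(r+r')+4,\\
Q_2&=\bigl(8rr'+6(r+r')+2\bigr)-4rr',\\
Q_3&=10rr'-2rr'.
\end{align*}
In terms of the entries $t=1/r$ and $t'=1/r'$ of $X$, this reads
\begin{equation}\label{eq:pentagon}
P_{\tau\Theta_0}(X)=(1-4\tau+2\tau^2)\,tt'-(2\tau-6\tau^2)(t+t')+4\tau^2-8\tau^3 .
\end{equation}
The operators $D_{\e_0}$ and $D_{\e'_0}$ are $\partial_t$ and $\partial_{t'}$. The Rayleigh difference of \eqref{eq:pentagon} is
\[
(2\tau-6\tau^2)^2-(1-4\tau+2\tau^2)(4\tau^2-8\tau^3)=-4\tau^4(1-4\tau),
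\]
which is negative at $\tau=1/9$. Moreover,
\[
P_{\tau\Theta_0}(\mathrm{Id})=1-8\tau+18\tau^2-8\tau^3>0\qquad(0\le\tau\le1/9).
\]
Thus $(\Theta_0/9,\mathrm{Id},\e_0,\e_0')$ is violating, and \eqref{eq:scaling} completes the proof.
\end{proof}

\begin{rem}
By \eqref{eq:moments}, $\Theta_0$ is the covariance of the five bivectors $a_j\wedge a'_j$. So it is positive semidefinite, although one of its six terms has a negative coefficient. This choice was suggested by Blekherman's description \cite{Ble} of functionals that separate nonnegative forms from sums of squares.
\end{rem}

\subsection{A perturbation}
Fix $\eta\in(0,1/2)$. We add two indices to $1,\dots,5$:
\[
b_6=-(1+\eta),\quad a_6=\frac{\e_0}{1+\eta},\quad a'_6=\e'_0;\qquad\quad b_7=\frac\eta2,\quad a_7=0,\quad a'_7=2\e'_0 .
\]
With sums over $j\le7$, equation \eqref{eq:moments} gives
\begin{equation}\label{eq:seven}
\begin{gathered}
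\sum b_j=-\frac\eta2,\qquad\sum b_ja_j=\sum b_ja'_j=0,\qquad\sum b_j\,a_j{a'_j}^{\mathsf T}=0,\\
\sum b_j\bigl(a_ja_j^{\mathsf T}+a'_j{a'_j}^{\mathsf T}\bigr)=\diag\Bigl(\frac\eta{1+\eta},1,1,\eta,1,1\Bigr).
\end{gathered}
\end{equation}
Put
\[
g_j^+=(1-\eta)a_j+\eta a'_j,\qquad g_j^-=\eta a_j+(1-\eta)a'_j .
\]
Then $g_j^+\wedge g_j^-=(1-2\eta)\,a_j\wedge a'_j$. Define
\[
\Theta_\eta=\sum_{j=1}^7b_j\,(g_j^+\wedge g_j^-)^{\otimes2},\qquad X_\eta=\frac35\sum_{j=1}^5\bigl(g_j^+{g_j^+}^{\mathsf T}+g_j^-{g_j^-}^{\mathsf T}\bigr).
\]
As $\eta\to0$, the quadruple $(\Theta_\eta,X_\eta,g_6^+,g_6^-)$ tends to the one in Proposition~\ref{prop:pentagon}. From now on, we fix $\eta$ so small that
\begin{equation}\label{eq:eta}
(\Theta_\eta,X_\eta,g_6^+,g_6^-)\quad\text{is violating.}
\end{equation}

For $y\in\R^6$, define $I(y)\in\R^7$ by $I_j(y)=b_j\,y\cdot(a_j+a'_j)$.

\begin{lem}\label{lem:R}
The map $y\mapsto I(y)$ is an isomorphism from $\R^6$ onto the hyperplane $\{I\in\R^7:\sum_jI_j=0\}$. There are positive definite symmetric $7\times7$ matrices $R^+$ and $R^-$ such that
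\[
\bigl(R^\pm I(y)\bigr)_j=y\cdot g_j^\pm\qquad(y\in\R^6,\ 1\le j\le7).
\]
In particular, $\bigl((R^++R^-)I\bigr)_j=I_j/b_j$ on this hyperplane.
\end{lem}

\begin{proof}
Equip $\R^7$ with the form $B(v,v')=\sum_jb_jv_jv'_j$. Let $\mathcal A$ consist of the vectors $(y\cdot a_j)_j$, and let $\mathcal A'$ consist of the vectors $(y\cdot a'_j)_j$. By \eqref{eq:seven}, the spaces $\mathcal A$, $\mathcal A'$ and $\R\one$ are pairwise $B$-orthogonal. The first two are three-dimensional and $B$ is positive definite on them, while $B(\one,\one)<0$. So $\R^7=\mathcal A\oplus\mathcal A'\oplus\R\one$, which proves the first claim.

Write each $I\in\R^7$ uniquely as $I_j=b_j(\alpha_j+\alpha'_j+c)$, with $\alpha\in\mathcal A$, $\alpha'\in\mathcal A'$ and $c\in\R$. Define
\[
R^+I=(1-\eta)\alpha+\eta\alpha'-c\one,\qquad R^-I=\eta\alpha+(1-\eta)\alpha'-c\one .
\]
These maps are symmetric by $B$-orthogonality. Furthermore,
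\[
I\cdot R^+I=(1-\eta)B(\alpha,\alpha)+\eta B(\alpha',\alpha')-c^2B(\one,\one)
\]
is positive for $I\ne0$, and similarly for $R^-$. The stated identities follow from the definitions.
\end{proof}

\section{Planar realization}\label{sec:planar}

In this section, we construct a planar graph $G$ with resonant weights whose torque tensor is close to $\Theta_\eta$. It is convenient to describe the planar dual of $G$.

\subsection{Signed networks in a disc}
A \emph{disc network} $\Net$ is a graph embedded in a closed disc, with nonzero real edge weights, that meets the boundary circle only in a set of \emph{boundary vertices}. Its energy is
\[
\Net(\psi)=\sum_{e}w_e\bigl(\psi(e^+)-\psi(e^-)\bigr)^2 .
\]
We call $\Net$ \emph{coercive} if the energy is positive definite on the functions that vanish at all boundary vertices. In that case, minimizing over the interior values gives a quadratic form in the boundary values, called the \emph{response}. Each component of a coercive network contains a boundary vertex.

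\begin{lem}\label{lem:disc}
For any real numbers $c_{ij}$, the form $\sum_{i<j}c_{ij}(\psi_i-\psi_j)^2$ in $n$ variables is the response of a coercive disc network with boundary vertices $1,\dots,n$ in cyclic order.
\end{lem}

The removal of crossings by negative conductances goes back to Schr{\o}der \cite{Sch}. We need coercivity in addition, so we give a proof in Appendix~\ref{app:disc}.

Every quadratic form in $(t_1,\dots,t_7)$ can be written as $\sum_{0\le i<j\le7}c_{ij}(t_i-t_j)^2$ with $t_0=0$. Hence there are coercive disc networks $\Net^+$ and $\Net^-$, each with eight boundary vertices, whose responses at $(0,t_1,\dots,t_7)$ are
\begin{equation}\label{eq:response}
t\cdot(R^\pm)^{-1}t .
\end{equation}

\subsection{The construction}
Let $N>0$ be a large parameter. We build a weighted graph $D$ on the sphere in three steps.
\begin{enumerate}
\item Draw a cycle $v_0,v_1,\dots,v_6,v_7=v_0$, and give the edge $v_{j-1}v_j$ the weight $1/b_j$. The left side of the cycle is called $+$, and the right side is called $-$.
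\item On each side, and for each $j=1,\dots,7$, add a vertex $q_j^\pm$. Join it to $v_{j-1}$ by an edge of weight $1/N$, and to $v_j$ by an edge of weight $-1/N$. We call these edges \emph{petal edges}. Let $p_j^\pm$ be the triangular face bounded by $v_{j-1},v_j,q_j^\pm$.
\item On each side, what remains is a disc. Insert $\Net^\pm$ in it, with boundary vertices $v_0,q_1^\pm,\dots,q_7^\pm$ and with all weights multiplied by $N^{-2}$. The faces inside this disc are called the \emph{core faces} of that side.
\end{enumerate}
The graph $D$ is connected and does not depend on $N$. Let $G$ be its planar dual, with the same edge weights $\w$. Orient each edge of $G$ from the right to the left of the corresponding edge of $D$. The vertices of $G$ are the fourteen triangles and the core faces. We choose a core face of the $+$ side as the root $o$.

\begin{prop}\label{prop:realize}
The weights $\w$ are resonant of order six on $G$. For a suitable basis of the kernel, the following hold as $N\to\infty$.
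\begin{enumerate}
\item The torque tensor is $\Theta_\eta+O(1/N)$.
\item If $e$ is a petal edge of $p_j^\pm$, then $z_e/N$ equals $g_j^\pm+O(1/N)$ up to sign.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1.} We compute the energy form. By planar duality, the flows on $G$ are the gradients of functions $\varphi$ on the vertices of $D$ with $\varphi(v_0)=0$. Put $I_j=\varphi(v_j)-\varphi(v_{j-1})$. Then $I$ ranges over the hyperplane $\sum_jI_j=0$. On the vertices of $\Net^\pm$, write $\varphi=N\psi^\pm$, and put $t_j^\pm=\psi^\pm(q_j^\pm)$.

The petal edges of one side contribute
\[
\frac1N\sum_{j=1}^7\Bigl[\bigl(Nt_j^\pm-\varphi(v_{j-1})\bigr)^2-\bigl(Nt_j^\pm-\varphi(v_j)\bigr)^2\Bigr]=2\,t^\pm\cdot I,
\]
because the terms $\varphi(v_{j-1})^2-\varphi(v_j)^2$ telescope. Therefore
\begin{equation}\label{eq:energy}
T_\w=\sum_{j=1}^7\frac{I_j^2}{b_j}+\sum_{\pm}\Bigl(2\,t^\pm\cdot I+\Net^\pm(\psi^\pm)\Bigr).
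\end{equation}
In these coordinates, $T_\w$ does not depend on $N$.

By coercivity and \eqref{eq:response}, the form \eqref{eq:energy} is strictly convex in $(\psi^+,\psi^-)$ for fixed $I$. Its minimum is attained at $t^\pm=-R^\pm I$, and equals
\[
\sum_jI_j^2/b_j-I\cdot(R^++R^-)I=0
\]
by Lemma~\ref{lem:R}. So $T_\w$ is positive semidefinite, and its kernel has exactly one element for each $I$. We parametrize the kernel by $y\in\R^6$ through $I=I(y)$. The standard basis of $\R^6$ then gives an $\R^6$-valued function $\varphi$ with
\begin{equation}\label{eq:null}
I_j=b_j(g_j^++g_j^-),\qquad t_j^\pm=-g_j^\pm .
\end{equation}
The vectors $\varphi(v_j)$ and the values of $\psi^\pm$ do not depend on $N$. The current through a petal edge of $p_j^\pm$ is $Nt_j^\pm+O(1)$ up to sign, which proves (2).

\textbf{Step 2.} We compute the potential $u$ on the faces of $D$. For an edge of $D$ traversed from $v$ to $v'$, equation \eqref{eq:potential} reads
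\[
u(\text{left face})-u(\text{right face})=w_{vv'}\bigl(\varphi(v')-\varphi(v)\bigr).
\]
Across an edge of $\Net^\pm$, this difference is $N^{-2}\,O(N)=O(1/N)$. Any two core faces of one side are connected by crossing such edges. So there are vectors $u^\pm$ with $u=u^\pm+O(1/N)$ on all core faces of the side $\pm$, and we may take $u^+=0$.

The edge from $q_j^+$ to $v_{j-1}$ has $p_j^+$ on its left. The edge from $q_j^-$ to $v_{j-1}$ has $p_j^-$ on its right. Both have weight $1/N$. By \eqref{eq:null},
\[
u(p_j^+)=g_j^++O(1/N),\qquad u(p_j^-)=u^--g_j^-+O(1/N).
\]
Across the edge $v_{j-1}v_j$, we have
\[
u(p_j^+)-u(p_j^-)=I_j/b_j=g_j^++g_j^-.
\]
Hence $u^-=O(1/N)$, and $u=O(1/N)$ on the core faces of both sides.

\textbf{Step 3.} We evaluate \eqref{eq:torque}. The seven edges $p_j^+p_j^-$ contribute $\Theta_\eta+O(1/N)$. A petal edge joins a triangle to a core face. It has $|b_e|=N$ and $\omega_e=O(1/N)$, so it contributes $O(1/N)$. An edge of $\Net^\pm$ has $b_e=O(N^2)$ and $\omega_e=O(N^{-2})$, so it contributes $O(N^{-2})$. This proves (1).
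\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Let $G$ and $\w$ be as above. Choose one petal edge of each of the ten triangles $p_j^\pm$ with $j\le5$. Let $\x$ equal $3/(5N^2)$ on these edges and $0$ elsewhere. Let $e$ be a petal edge of $p_6^+$, and let $e'$ be a petal edge of $p_6^-$. By Proposition~\ref{prop:realize}, for a suitable choice of signs,
\[
\bigl(\Theta,\ X(\x),\ \pm z_e/N,\ \pm z_{e'}/N\bigr)\longrightarrow(\Theta_\eta,X_\eta,g_6^+,g_6^-)\qquad(N\to\infty).
\]
By \eqref{eq:eta}, the quadruple $(\Theta,X(\x),z_e,z_{e'})$ is violating for large $N$. Fix such an $N$. Proposition~\ref{prop:criterion} gives the required points. By Theorem~\ref{thm:FM}(1) and Remark~\ref{rem:component}, $M(G)$ is not $C$-\gar{}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:width}]
By Theorem~\ref{thm:FM}(2), a $C$-\gar{} matroid has no minor isomorphic to $M(G)$. An $S$-\gar{} matroid has no minor isomorphic to $M(G)^*=M(D)$. Both $G$ and $D$ are planar.

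Robertson and Seymour \cite{RS} proved that the graphs excluding a fixed planar minor have bounded tree-width. Geelen, Gerards and Whittle \cite{GGW} proved that, over a fixed finite field, the representable matroids excluding the cycle matroid of a fixed planar graph as a minor have bounded branch-width. These results give (1) and (2).
\end{proof}

\part{Diagonal specializations}

\section{Concavity of the expected size}\label{sec:concave}

In this section, we prove Theorem~\ref{thm:concave}. Throughout, $f$, $a_k$ and $I$ are as in its statement.

\subsection{A Poisson representation}
Univariate \gar{} polynomials are volumes of Pitman--Stanley polytopes \cite{PS}, as shown in \cite{FM2}. We use a version of this fact for the reversed polynomial $I$.

\begin{lem}\label{lem:poisson}
There are $\ell_1,\dots,\ell_n\ge0$ with $\sum_i\ell_i=a_1$ such that
\begin{equation}\label{eq:poisson}
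I(\lambda)=\sum_{\nu}\ \prod_{i=1}^n\frac{(\lambda\ell_i)^{\nu_i}}{\nu_i!},
\end{equation}
where $\nu\in\mathbb Z_{\ge0}^n$ ranges over the vectors with $\nu_1+\dots+\nu_i\le i$ for all $i$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:FM}(3), $t^Nf(t)$ is \gar{} for every integer $N\ge1$. Derivatives and positive dilations preserve monotone root sequences. Hence
\[
h_N(t)=\frac{N^n}{(N+n)!}\,(t^Nf)^{(N)}(t/N)=\sum_{k=0}^na_k\,\frac{N^k(N+n-k)!}{(N+n)!}\,\frac{t^{n-k}}{(n-k)!}
\]
is \gar{}. As $N\to\infty$, it converges to $h(t)=\sum_ka_kt^{n-k}/(n-k)!$.

The root sequence of $h_N$ lies between $0$ and the root of $h_N^{(n-1)}$, and the latter tends to $-a_1$. Passing to a subsequence, we obtain numbers $a_1=t_1\ge\dots\ge t_n\ge0$ with $h^{(n-k)}(-t_k)=0$. Starting from $h^{(n)}=1$ and integrating $k$ times, we find
\[
a_k=h^{(n-k)}(0)=\operatorname{Vol}\bigl\{y_1\ge\dots\ge y_k\ge0:\ y_i\le t_i\text{ for all }i\le k\bigr\}.
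\]
Put $t_{n+1}=0$ and $\ell_i=t_i-t_{i+1}$. Let $\nu_i$ be the number of coordinates of $y$ in $(t_{i+1},t_i]$. The condition $y_{i+1}\le t_{i+1}$ is equivalent to $\nu_1+\dots+\nu_i\le i$. The part of the region with a given $\nu$ has volume $\prod_i\ell_i^{\nu_i}/\nu_i!$. Summing over $k$ and $\nu$ gives \eqref{eq:poisson}.
\end{proof}

\subsection{High powers}
The logarithm of \eqref{eq:poisson} has an explicit approximation, whose error is controlled by $a_1$ alone.

\begin{lem}\label{lem:estimate}
There is a concave $C^1$ function $\Psi$ on $(0,\infty)$ such that $\lambda\Psi'(\lambda)$ is concave and
\[
0\le\Psi(\lambda)-\log I(\lambda)\le\delta\lambda a_1+K_\delta\bigl(1+\sqrt{\lambda a_1}\bigr)
\]
for all $\lambda>0$ and $\delta\in(0,1)$. The constant $K_\delta$ depends only on $\delta$.
\end{lem}

See Appendix~\ref{app:estimate} for the proof.

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
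By Theorem~\ref{thm:FM}(3), $f^m$ is \gar{} for every $m\ge1$. Passing from $f$ to $f^m$ replaces $I$ by $I^m$ and $a_1$ by $ma_1$. Let $\Psi_m$ be the function given by Lemma~\ref{lem:estimate} for $f^m$. Letting $m\to\infty$ and then $\delta\to0$, we see that $\Psi_m/m\to\log I$ pointwise.

The functions $\Psi_m/m$ are concave and their limit is differentiable, so $\Psi_m'/m\to I'/I$ pointwise. Thus $\lambda I'/I$ is a pointwise limit of the concave functions $\lambda\Psi_m'/m$.
\end{proof}

\section{The analytic Mason problem}\label{sec:mason}

In this section, we prove Theorem~\ref{thm:mason} and record two questions left open by our results.

\subsection{The matroids $M_m$}
Let $\Pi$ be the partition matroid on $E$ in which each triple is a parallel class. Let $\Pi'$ be its truncation to rank $8m$, and let $\Pi''$ be the uniform matroid of rank $2m$ on $E$.

\begin{lem}\label{lem:matroid}
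The sets satisfying \eqref{eq:Mm} are the independent sets of the matroid union $\Pi\vee\Pi'\vee\Pi''$. This matroid is representable over $\R$.
\end{lem}

\begin{proof}
Given $J\subset E$, an independent set of $\Pi$ and one of $\Pi'$ can together cover at most one element in each triple meeting $J$, and a second element in at most $8m$ triples. So the least number of uncovered elements of $J$ is
\[
n_3+\max(n_2+n_3-8m,\,0).
\]
This number is at most $2m$ exactly when \eqref{eq:Mm} holds. Truncations and unions preserve representability over an infinite field \cite{Ox}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mason}]
Let $I_m(\lambda)=\sum_J\lambda^{|J|}$, summed over the independent sets of $M_m$. Then $C_{M_m}(t,\dots,t)=t^{|E|}I_m(1/t)$. By Theorem~\ref{thm:concave}, it suffices to prove that $\lambda I_m'/I_m$ is not concave when $m$ is large.

\textbf{Step 1.} The number of sets $J$ with given $(n_0,n_1,n_2,n_3)$ is
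\[
\frac{(15m)!}{n_0!\,n_1!\,n_2!\,n_3!}\,3^{n_1+n_2}.
\]
By Stirling's formula,
\begin{equation}\label{eq:variational}
\lim_{m\to\infty}\frac{\log I_m(\lambda)}{15m}=\max_p\ \sum_{i=0}^3p_i\log\frac{\binom3i\lambda^i}{p_i}.
\end{equation}
The maximum is over probability vectors $p$ with $p_3\le2/15$ and $p_2+2p_3\le2/3$. By strict concavity, the maximizer $p(\lambda)$ is unique. Hence the right side of \eqref{eq:variational} is differentiable in $\log\lambda$, with derivative $\mu(\lambda)=\sum_ii\,p_i(\lambda)$. Each $\log I_m$ is convex in $\log\lambda$, so
\begin{equation}\label{eq:means}
\frac1{15m}\,\frac{\lambda I'_m(\lambda)}{I_m(\lambda)}\longrightarrow\mu(\lambda)\qquad(\lambda>0).
\end{equation}

By the Karush--Kuhn--Tucker conditions, a feasible $p$ is the maximizer provided that
\[
p\propto(1,\ 3\lambda,\ 3\lambda y,\ \lambda y^2\sigma),\qquad0<y\le\lambda,\quad0<\sigma\le1,
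\]
that $p_2+2p_3=2/3$, and that either $\sigma=1$ or $p_3=2/15$. At $\lambda=2$, these conditions hold with $y=\sigma=1$ and $p=(1,6,6,2)/15$.

\textbf{Step 2.} For $\lambda$ slightly less than $2$, take
\[
p_0=\frac7{15}\cdot\frac1{1+3\lambda},\qquad p_1=\frac7{15}\cdot\frac{3\lambda}{1+3\lambda},\qquad p_2=\frac25,\qquad p_3=\frac2{15}.
\]
Then $y=p_2/p_1$ is close to $1$, and $\sigma=3p_1p_3/p_2^2=\frac52p_1<1$. So $p$ is the maximizer, and $\mu=p_1+6/5$. It follows that
\[
\mu'(2-)=\frac7{15}\cdot\frac3{49}=\frac1{35}.
\]

\textbf{Step 3.} For $\lambda$ slightly greater than $2$, take $\sigma=1$. The equation $p_2+2p_3=2/3$ becomes
\[
4y^2+3y-6=2/\lambda .
\]
Its positive solution satisfies $y(2)=1$ and $y'(2)=-1/22$. For $\lambda>2$ we have $y<1$, and therefore
\[
p_3=\frac23\cdot\frac y{3+2y}<\frac2{15}.
\]
So $p$ is feasible and is the maximizer. Here
\[
\mu=(1-p_0)+(p_2+2p_3)=\frac53-p_0,\qquad\frac1{p_0}=\frac32\,\lambda\,(3y+2y^2).
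\]
Logarithmic differentiation gives
\[
\mu'(2+)=\frac1{15}\Bigl(\frac12-\frac75\cdot\frac1{22}\Bigr)=\frac8{275}.
\]

Since $8/275>1/35$, the function $\mu$ is not concave. By \eqref{eq:means}, only finitely many of the functions $\lambda I'_m/I_m$ can be concave. This completes the proof.
\end{proof}

\subsection{Problems and remarks}
By duality, the diagonal spanning-set generating function of $M_m^*$ is also not \gar{} for large $m$. Theorem~\ref{thm:mason} and Theorem~\ref{thm:planar} have different mechanisms, and they leave the diagonal question open for graphs.

\begin{problem}
Is the expected number of edges of a random forest a concave function of the fugacity, for every graph $G$? More strongly, is $C_G(t,\dots,t)$ always \gar{}?
\end{problem}

We made no attempt to minimize the graph in Theorem~\ref{thm:planar}, and the bound in Corollary~\ref{cor:width} is certainly far from sharp.

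\begin{problem}
Determine the excluded minors and the largest tree-width of the graphs whose cycle matroids are $C$-\gar{}.
\end{problem}

\appendix

\section{Proof of Lemma~\ref{lem:disc}}\label{app:disc}

Place the $n$ boundary vertices on the circle. For each $c_{ij}\ne0$, draw an arc of weight $c_{ij}$ from $i$ to $j$, so that there are only finitely many crossings and each involves two arcs. This network has the required response and no interior vertices, but it may not be planar. We modify it by two moves.

\medskip
\noindent\textbf{Subdivision.}
Replace an edge of weight $c$ by a path of two edges with weights $c_1$ and $c_2$. Take $(c_1,c_2)=(2c,2c)$ if $c>0$, and $(c_1,c_2)=(-c,c/2)$ if $c<0$. In both cases, $c_1+c_2>0$ and $c_1c_2/(c_1+c_2)=c$.

\medskip
\noindent\textbf{Uncrossing.}
Suppose that edges $13$ and $24$, of weights $c$ and $c'$, cross in a small disc that contains nothing else, with their four ends on its boundary. Choose real numbers $r_1,\dots,r_4$ with
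\[
r_1r_3=c,\qquad r_2r_4=c',\qquad\rho=r_1+r_2+r_3+r_4>0;
\]
this is possible by taking $r_1$ large. Replace the two edges by a wheel. The spoke to $i$ has weight $\rho r_i$, and the rim edge from $i$ to $i+1$ has weight $-r_ir_{i+1}$, with indices modulo $4$. The spoke weights sum to $\rho^2>0$. Minimizing their energy over the value at the center gives
\[
\sum_{i<j}r_ir_j(\psi_i-\psi_j)^2 .
\]
The rim cancels four of these terms, leaving $c(\psi_1-\psi_3)^2+c'(\psi_2-\psi_4)^2$.

\medskip
Each move adds one interior vertex. The square of the new variable has a positive coefficient, and minimizing over that variable restores the previous energy. So each move preserves coercivity and the response. Subdivide every arc just before and just after each crossing, and then uncross all crossings. The result is the required disc network. \qed

\section{Proof of Lemma~\ref{lem:estimate}}\label{app:estimate}

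If $a_1=0$, then $I=1$ by \eqref{eq:poisson}, and we take $\Psi=0$. Otherwise, discard the indices with $\ell_i=0$. After relabelling, \eqref{eq:poisson} involves lengths $\ell_1,\dots,\ell_d>0$ and constraints
\begin{equation}\label{eq:barrier}
\nu_1+\dots+\nu_i\le c_i\qquad(1\le i\le d),
\end{equation}
where $0<c_1<\dots<c_d$ are integers.

\medskip
\noindent\textbf{The function $\Psi$.}
Consider the greatest convex minorant of the points $(0,0)$ and $(\ell_1+\dots+\ell_i,\,c_i)$. Let $s_i$ be its slope on the $i$-th interval. Then $0<s_1\le\dots\le s_d$, and
\begin{equation}\label{eq:minorant}
\ell_1s_1+\dots+\ell_is_i\le c_i,\qquad\text{with equality if $s_i<s_{i+1}$ or $i=d$.}
\end{equation}
For $\lambda>0$, define
\[
\mu_i=\ell_i\min(\lambda,s_i),\qquad\rho_i=\log\max(\lambda/s_i,1),\qquad\Psi(\lambda)=\sum_{i=1}^d\mu_i(1+\rho_i).
\]
Then $\lambda\ell_i=\mu_ie^{\rho_i}$, and the sequence $(\rho_i)$ is nonnegative and nonincreasing. The function $\Psi$ is $C^1$, with
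\[
\lambda\Psi'(\lambda)=\sum_i\ell_i\min(\lambda,s_i).
\]
So both $\Psi$ and $\lambda\Psi'$ are concave. Since $1+\rho\le e^\rho$ and $\rho^2\le e^\rho$ for $\rho\ge0$, we also have
\begin{equation}\label{eq:small}
\Psi(\lambda)\le\lambda a_1,\qquad\sum_i\mu_i\rho_i^2\le\lambda a_1 .
\end{equation}

\medskip
\noindent\textbf{Upper bound.}
Put $W(\nu)=\sum_i\rho_i\nu_i$ and $\rho_{d+1}=0$. If $\nu$ satisfies \eqref{eq:barrier}, then summation by parts and \eqref{eq:minorant} give
\[
W(\nu)\le\sum_i(\rho_i-\rho_{i+1})\,c_i=\sum_i\rho_i\ell_is_i=\sum_i\rho_i\mu_i .
\]
Therefore
\[
I(\lambda)=\sum_\nu e^{W(\nu)}\prod_i\frac{\mu_i^{\nu_i}}{\nu_i!}\le\exp\Bigl(\sum_i\rho_i\mu_i+\sum_i\mu_i\Bigr)=e^{\Psi(\lambda)}.
\]

\medskip
\noindent\textbf{Lower bound.}
Let the $\nu_i$ be independent Poisson variables with means $(1-\delta)\mu_i$, and let $\mathcal E$ be the event \eqref{eq:barrier}. Then
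\begin{equation}\label{eq:tilt}
I(\lambda)\ge e^{(1-\delta)\sum_i\mu_i}\ \mathbb E\bigl[e^{W};\,\mathcal E\bigr].
\end{equation}
Realize $\nu_1+\dots+\nu_i$ as $Y(\mu_1+\dots+\mu_i)$, where $Y$ is a Poisson process of rate $1-\delta$. By \eqref{eq:minorant}, $\mu_1+\dots+\mu_i\le c_i$. Hence
\[
\mathbb P(\mathcal E)\ge\pi_\delta:=\mathbb P\bigl(Y(j)\le j\text{ for all integers }j\ge1\bigr).
\]
We have $\pi_\delta>0$. Indeed, $\sup_j(Y(j)-j)$ is almost surely finite by the law of large numbers, and $Y$ has no points in any prescribed initial interval with positive probability.

Now $\mathbb EW=(1-\delta)\sum_i\rho_i\mu_i$, and $\operatorname{Var}W\le\lambda a_1$ by \eqref{eq:small}. By Chebyshev's inequality, with probability at least $\pi_\delta/2$, both $\mathcal E$ and
\[
W\ge\mathbb EW-\sqrt{2\lambda a_1/\pi_\delta}
\]
hold. Substituting in \eqref{eq:tilt} gives
\[
\log I(\lambda)\ge(1-\delta)\Psi(\lambda)-\sqrt{2\lambda a_1/\pi_\delta}-\log(2/\pi_\delta).
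\]
Together with \eqref{eq:small}, this proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{ALOV} N.~Anari, K.~Liu, S.~Oveis Gharan and C.~Vinzant, \emph{Log-concave polynomials III: Mason's ultra-log-concavity conjecture for independent sets of matroids}, Proc. Amer. Math. Soc. \textbf{152} (2024), 1969--1981.

\bibitem{Ble} G.~Blekherman, \emph{Nonnegative polynomials and sums of squares}, J. Amer. Math. Soc. \textbf{25} (2012), 617--635.

\bibitem{BBL} J.~Borcea, P.~Br\"and\'en and T.~M.~Liggett, \emph{Negative dependence and the geometry of polynomials}, J. Amer. Math. Soc. \textbf{22} (2009), 521--567.

\bibitem{BH} P.~Br\"and\'en and J.~Huh, \emph{Lorentzian polynomials}, Ann. of Math. (2) \textbf{192} (2020), 821--891.

\bibitem{CJSSS} S.~Caracciolo, J.~L.~Jacobsen, H.~Saleur, A.~D.~Sokal and A.~Sportiello, \emph{Fermionic field theory for trees and forests}, Phys. Rev. Lett. \textbf{93} (2004), 080601.

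\bibitem{Cha} S.~Chaiken, \emph{A combinatorial proof of the all minors matrix tree theorem}, SIAM J. Algebraic Discrete Methods \textbf{3} (1982), 319--329.

\bibitem{CR} R.~A.~\c{C}i\c{c}eksiz and M.~Ravichandran, \emph{Negative correlations for forests and the $q<1$ random cluster model}, arXiv:2610.00549.

\bibitem{FM} H.~Fang and B.~Ma, \emph{\gar{} polynomials}, arXiv:2604.27755.

\bibitem{FM2} H.~Fang and B.~Ma, \emph{Ideal \gar{} polynomials}, arXiv:2607.16832.

\bibitem{Gar} L.~\gar{}, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. \textbf{8} (1959), 957--965.

\bibitem{GGW} J.~Geelen, B.~Gerards and G.~Whittle, \emph{Excluding a planar graph from $\mathrm{GF}(q)$-representable matroids}, J. Combin. Theory Ser. B \textbf{97} (2007), 971--998.

\bibitem{GW} G.~R.~Grimmett and S.~N.~Winkler, \emph{Negative association in uniform forests and connected graphs}, Random Structures Algorithms \textbf{24} (2004), 444--460.

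\bibitem{Gup} A.~Gupta, \emph{Edges of the uniform random forest of $K_n$ are pairwise negatively correlated for every $n$}, arXiv:2609.26134.

\bibitem{Kahn} J.~Kahn, \emph{A normal law for matchings}, Combinatorica \textbf{20} (2000), 339--391.

\bibitem{LL} J.~Leake and A.~Li, \emph{Beyond the Bochner method: optimal spectral gaps for block dynamics of spin systems like the $O(N)$ model}, arXiv:2611.05228.

\bibitem{Lin} C.-M.~Lin, \emph{On the convexity of general inverse $\sigma_k$ equations}, J. Funct. Anal. \textbf{285} (2023), 110038.

\bibitem{Ox} J.~Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{RS} N.~Robertson and P.~D.~Seymour, \emph{Graph minors. V. Excluding a planar graph}, J. Combin. Theory Ser. B \textbf{41} (1986), 92--114.

\bibitem{Sch} K.~Schr{\o}der, \emph{Negative conductors and network planarity}, manuscript, University of Washington, 1993.

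\bibitem{SW} C.~Semple and D.~Welsh, \emph{Negative correlation in graphs and matroids}, Combin. Probab. Comput. \textbf{17} (2008), 423--435.

\bibitem{PS} R.~P.~Stanley and J.~Pitman, \emph{A polytope related to empirical distributions, plane trees, parking functions, and the associahedron}, Discrete Comput. Geom. \textbf{27} (2002), 603--634.

\bibitem{Wag} D.~G.~Wagner, \emph{Negatively correlated random variables and Mason's conjecture for independent sets in matroids}, Ann. Comb. \textbf{12} (2008), 211--239.

\end{thebibliography}
\end{document}
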